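\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathrm U}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Programmable Interferometers\\ below the Parameter Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An interferometer that can be tuned to every $N\times N$ unitary matrix needs $N^2$ phase shifters. We determine how many are needed when an error $\eps$ in the operator norm is tolerated. The answer is
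\[
(1+o(1))\,\frac{N^2\log(2/\eps)}{\log(2\sqrt N/\eps)},
\]
uniformly for $\eps$ bounded away from $2$. For fixed $\eps$ this is $o(N^2)$, and it is attained by the usual multi-plane architecture with random fixed mixers and only $(2+o(1))N\log(2/\eps)/\log N$ layers. The lower bound holds for every lossless feed-forward architecture on $N$ modes. The main tool is a bound on the zero weight multiplicities of $\U(N)$ that is uniform in $N$.
\end{abstract}

\noindent\textit{Keywords}: programmable photonics, multi-plane light conversion, covering of the unitary group, weight multiplicities, Gelfand--Tsetlin patterns.

\section{Introduction}

Programmable interferometers have become a standard means of applying a linear map to light. Such a device is fabricated once. It consists of fixed couplers and tunable phase shifters, and the user selects a matrix in the unitary group $\U(N)$ by setting the phases. The phase shifters consume power and need individual control, so their number is a basic measure of cost. Since $\U(N)$ has dimension $N^2$, a device that reaches every unitary matrix needs $N^2$ of them, and classical designs attain this number \cite{Reck,Clements}.

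Counting dimensions gives no information once an error is allowed, and in applications an error is always allowed. Here are three instances.
\begin{itemize}
\item \textit{Optical computing}. Interferometers implement the linear layers of neural networks \cite{Shen}, whose weights are often needed to a few bits only.
\item \textit{Quantum optics}. A single chip is reprogrammed for many experiments \cite{Carolan}, each of which tolerates some inaccuracy in the transfer matrix.
\item \textit{Mode conversion}. Spatial modes are transformed by a sequence of phase masks \cite{Morizur}. Every mask adds loss, so accuracy is traded against the number of masks.
\end{itemize}

Whether a tolerated error removes the quadratic cost has been examined numerically, most directly by Taguchi \cite{Taguchi}. We know of no proof that $o(N^2)$ phase shifters suffice in a fixed architecture, even for one fixed operator norm error $\eps<2$.

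This paper settles the question, including the leading constant, for worst-case error in the operator norm. We first show that phase layers separated by Haar-random mixers approximate all unitary matrices with a number of layers that is sublinear in $N$. We then prove that no architecture does asymptotically better. The two results give the whole trade-off between size and accuracy. For example, the best error achievable with $N^2/2$ phase shifters is $N^{-1/2+o(1)}$.

\section{Notation}\label{sec:notation}

The following conventions are used in all sections.
\begin{itemize}
\item Logarithms are natural. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_2$. Positive constants $c,C$ may change from line to line.
\item The Haar probability measure on a unitary group is $\mu$. The diagonal subgroup of $\U(N)$ is $\mathcal D$, and $B_r=\{U\in\U(N):\|U-I\|\le r\}$.
\item For $0<\eps<2$ we put
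\[
b=\log\frac2\eps,\qquad L_*=L_*(N,\eps)=\frac{Nb}{b+\frac12\log N}.
\]
Thus $L_*<N$. If $\eps\le\eps_0<2$, then $L_*\ge cN/\log N$, with $c$ depending on $\eps_0$.
\item A signature of length $k\ge2$ is an integer sequence $\lambda_1\ge\dots\ge\lambda_k$. It labels an irreducible representation $\Pi_\lambda$ of $\U(k)$, whose dimension is
\[
d_\lambda=\prod_{i<j}\Big(1+\frac{\lambda_i-\lambda_j}{j-i}\Big).
\]
We write $|\lambda|=\sum_i\lambda_i$, $a_j=\lambda_j-\lambda_{j+1}$, and
\[
\tau(\lambda)=d_\lambda^{1/\binom k2},\qquad
h(\lambda)=\sum_{j<k}a_j\min(j,k-j)=\min_{t\in\R}\sum_i|\lambda_i-t| .
\]
\item The dimension of the space of vectors of $\Pi_\lambda$ fixed by all diagonal matrices, divided by $d_\lambda$, is denoted by $\rho_\lambda$. It vanishes unless $|\lambda|=0$.
\end{itemize}

\section{General model and examples}\label{sec:model}

As in \cite{Hamerly}, an \emph{interferometer} with $N$ modes and $G$ phase shifters is a map
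\begin{equation}\label{eq:model}
F(\theta)=W_GP(\theta_G)W_{G-1}\cdots W_1P(\theta_1)W_0,\qquad \theta\in\R^G,
\end{equation}
where $P(t)=\diag(e^{\ii t},1,\dots,1)$ and the matrices $W_j\in\U(N)$ are fixed. We call $F$ \emph{$\eps$-universal} if
\[
\max_{U\in\U(N)}\ \min_\theta\|F(\theta)-U\|\le\eps .
\]
Only $\theta$ may depend on the target $U$. Let $G(N,\eps)$ be the least number of phase shifters in an $\eps$-universal interferometer. The case $\eps\ge2$ is trivial.

The model, with one extension, covers the common feed-forward designs.
\begin{itemize}
\item \textit{Meshes}. Any network of fixed beam splitters and tunable single-mode phases has the form \eqref{eq:model}. The mesh of Reck et al.\ \cite{Reck} realizes every unitary matrix exactly with $N^2$ phase shifters, so
\begin{equation}\label{eq:reck}
G(N,\eps)\le N^2 .
\end{equation}
\item \textit{Layered interferometers}. Given fixed mixers $V_j\in\U(N)$, let
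\begin{equation}\label{eq:layers}
F=D_LV_{L-1}D_{L-1}\cdots V_1D_1,\qquad D_1,\dots,D_L\in\mathcal D .
\end{equation}
This is the multi-plane architecture \cite{Morizur,Saygin}. It has $L$ layers and $G=NL$ phase shifters.
\item \textit{Auxiliary modes and loss}. One may build \eqref{eq:model} on any number $M\ge N$ of modes and use its upper left $N\times N$ block. A fixed lossy element is modelled by a coupling to further modes. We say explicitly when this extension is allowed.
\end{itemize}

Most work on \eqref{eq:layers} concerns exact synthesis, which requires more than $N$ layers. Saygin et al.\ \cite{Saygin} found numerically that about $N$ layers with generic mixers work, and conditions for exact universality are studied in \cite{AVB}. Interferometers with few phases that form unitary designs of low order are considered in \cite{GDS}.

The closest work on approximation is \cite{Taguchi}. There, layered devices with Haar-random and other mixers are optimized for random targets of size up to $32$, and a sub-quadratic scaling is fitted for the entrywise error. That error is weaker than the operator norm error used here. Pruned meshes are tested numerically in \cite{Basani,YuPark}.

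On the side of lower bounds, Hamerly et al.\ \cite{Hamerly} use entropy to show that exact synthesis needs an average phase shift of order at least $N^{-1/2}$. The same scale is responsible for the factor $\sqrt N$ in our formula. Volume arguments that lose a logarithm against the dimension appear in \cite{Knill} for quantum circuits and in \cite{FB} for products of Givens rotations. A Givens rotation can carry about $2\log N$ nats through its position, which is chosen after the target. In \eqref{eq:model} the positions are fixed, and all the information must be carried by the angles.

\section{Results on approximate universality}\label{sec:results}

We begin with the upper bound. It holds for most choices of the mixers, and one choice serves all targets.

\begin{Theorem}\label{thm:upper}
Fix $\eps_0\in(0,2)$, $A>0$ and $\gamma>0$. Let $N\ge N_0(\eps_0,A,\gamma)$, let $N^{-A}\le\eps\le\eps_0$, and let
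\[
L\ge(1+\gamma)L_*(N,\eps).
\]
If $V_1,\dots,V_{L-1}$ are independent Haar-distributed unitary matrices, then the interferometer \eqref{eq:layers} is $\eps$-universal with probability at least $1-1/N$.
\end{Theorem}

The proof is in Appendix~\ref{app:upper}. It shows, equivalently, that a product of $L$ independent random maximal tori is $\eps$-dense in $\U(N)$.

Below this threshold, every architecture misses almost every target.

\begin{Theorem}\label{thm:lower}
Fix $\eps_0\in(0,2)$ and $\gamma\in(0,1)$. Let $N\ge N_0(\eps_0,\gamma)$ and $0<\eps\le\eps_0$. For every interferometer $F$ with $G\le(1-\gamma)NL_*(N,\eps)$ phase shifters,
\[
\mu\Big\{U\in\U(N):\ \min_\theta\|F(\theta)-U\|\le\eps\Big\}\le(\eps/2)^{\gamma N^2/2}.
\]
If auxiliary modes and loss are allowed, the same bound holds for the set of targets that can be approximated within $\eps/2$.
\end{Theorem}

Appendix~\ref{app:lower} contains the proof of Theorem~\ref{thm:lower} and of the following consequence of the two theorems.

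\begin{Corollary}\label{cor:main}
Fix $\eps_0\in(0,2)$. As $N\to\infty$, uniformly over $0<\eps\le\eps_0$,
\[
G(N,\eps)=(1+o(1))\,\frac{N^2\log(2/\eps)}{\log(2\sqrt N/\eps)} .
\]
\end{Corollary}

Thus an optimally used phase shifter stores $\log(2\sqrt N/\eps)$ of the $N^2\log(2/\eps)$ nats that are needed to describe the target.

\begin{remark}
Inverting Corollary~\ref{cor:main} gives the best worst-case error for a given budget.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|}\hline
Number of phase shifters & Optimal error\\ \hline
$o(N^2/\log N)$ & $2-o(1)$\\ \hline
$\beta N^2/\log N$,\quad $\beta>0$ & $2e^{-\beta/2}+o(1)$\\ \hline
$\beta N^2$,\quad $0<\beta<1$ & $N^{-\beta/(2-2\beta)+o(1)}$\\ \hline
$N^2$ & $0$\\ \hline
\end{tabular}
\end{center}
\end{remark}

\begin{remark}\label{rem:precision}
Theorem~\ref{thm:upper} does not rely on very fine control of the phases. For $L\le3N$, restricting them to $\lceil\sqrt N\log N/\eps\rceil$ equally spaced values increases the error by only $o(\eps)$. This is verified in Appendix~\ref{app:precision}.
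\end{remark}

\begin{remark}
Every $N\times N$ matrix of norm at most one is a block of a matrix in $\U(2N)$. Hence $(1+o(1))L_*(2N,\eps)$ layers on $2N$ modes approximate all such matrices, for $\eps$ as in Theorem~\ref{thm:upper}. For $\eps$ bounded away from $1$, the last assertion of Theorem~\ref{thm:lower} shows that the resulting number of phase shifters has the optimal order.
\end{remark}

\begin{remark}
The results are asymptotic, and they count tunable elements only. We prove that good phase settings exist, but we do not give an efficient algorithm for finding them.
\end{remark}

\section{A general bound on zero weight multiplicities}\label{sec:weights}

We use the Fourier method for random walks on groups, due to Diaconis and Shahshahani \cite{DS} and applied to compact Lie groups in \cite{Rosenthal,Porod}. Averaging over a random torus multiplies the expected energy of the component $\Pi_\lambda$ by exactly $\rho_\lambda$. Theorem~\ref{thm:upper} therefore depends on the size of $\rho_\lambda$, which the next statement controls.

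\begin{proposition}\label{prop:weights}
Let $\lambda$ be a signature of length $N\ge2$.
\begin{itemize}
\item[(i)] For an absolute constant $C$,
\[
\rho_\lambda\le\Big(1+\frac{h(\lambda)}{CN}\Big)^{-(N-1)/2}.
\]
\item[(ii)] Fix $A'>0$ and $\kappa\in(0,1)$. If $N\ge N_0(A',\kappa)$ and $N^2/\log^2N\le h(\lambda)\le N^{A'}$, then
\[
\rho_\lambda\le\big(\tau(\lambda)\sqrt N\big)^{-(1-\kappa)N}.
\]
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:weights}. Pointwise character bounds that are uniform in $N$ are obtained in \cite{AGL}. Here we need the average over the torus, and we need the factor $\sqrt N$ in (ii). That factor is what brings the number of layers below $N$.

\appendix

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

We may assume that $\gamma\le1$. In this appendix, constants may depend on $\eps_0,A,\gamma$, and $N$ is large. Put
\[
K=\lceil(1+\gamma/2)L_*\rceil,\qquad J=\lceil6\log N\rceil .
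\]
Since $L_*\ge cN/\log N$, we have $K+J\le L$.

\paragraph{Step 1: random tori.}
Let $V_L$ be one more independent Haar matrix, and set $Q_j=V_LV_{L-1}\cdots V_j$. The matrices $Q_1,\dots,Q_L$ are independent and Haar distributed, and
\[
V_LF=(Q_LD_LQ_L^{-1})\cdots(Q_1D_1Q_1^{-1})\,Q_1 .
\]
Let $T_j=Q_j\mathcal DQ_j^{-1}$. Each $T_j$ contains $I$, so it suffices to show that $T_{K+J}\cdots T_1$ is $\eps$-dense in $\U(N)$. Define
\[
B=B_{(1-1/N)\eps},\qquad E_j=\U(N)\setminus(T_j\cdots T_1B).
\]
By Lemma~\ref{lm:ball}(i),
\begin{equation}\label{eq:volB}
\log(1/\mu(B))\le N^2b+CN\log N .
\end{equation}

\paragraph{Step 2: a second moment bound.}
Let $f=\mathbf 1_B/\mu(B)$. Write $f=\sum_\lambda f_\lambda$ for its Peter--Weyl decomposition into isotypic components under left translation. Then $f_0=1$ and
\begin{equation}\label{eq:flambda}
\sum_\lambda\|f_\lambda\|_{L^2}^2=\frac1{\mu(B)},\qquad\|f_\lambda\|_{L^2}^2\le d_\lambda^2 .
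\end{equation}
The second relation holds because the Fourier coefficients of a probability density are contractions.

Let $\mathcal P_j\phi(x)=\int_{T_j}\phi(t^{-1}x)\,dt$, where $dt$ is the Haar probability measure of $T_j$. This operator is an orthogonal projection that preserves each isotypic component. By Schur's lemma, $\E\mathcal P_j$ acts on the component $\lambda$ as the scalar $\rho_\lambda$. For a fixed $\phi$ in that component, it follows that
\[
\E\|\mathcal P_j\phi\|_{L^2}^2=\langle\E\mathcal P_j\phi,\phi\rangle=\rho_\lambda\|\phi\|_{L^2}^2 .
\]
The function $\mathcal P_K\cdots\mathcal P_1f$ vanishes on $E_K$. By independence,
\begin{equation}\label{eq:second}
\E\mu(E_K)\le\E\|\mathcal P_K\cdots\mathcal P_1f-1\|_{L^2}^2=\sum_{\lambda\ne0}\rho_\lambda^K\|f_\lambda\|_{L^2}^2 .
\end{equation}

\paragraph{Step 3: estimation of the sum.}
Only signatures with $|\lambda|=0$ contribute. Such a signature is determined by $(a_1,\dots,a_{N-1})$, and $h(\lambda)\ge1$ if $\lambda\ne0$. Let $H=N^2/\log^2N$ and $A'=2A+4$. We split the sum according to the value of $h=h(\lambda)$.

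\smallskip\noindent\textit{Case 1: $1\le h\le H$.}
Proposition~\ref{prop:weights}(i) and concavity of the logarithm give
\[
-K\log\rho_\lambda\ge K\,\frac{N-1}2\,\frac hH\log\Big(1+\frac H{CN}\Big)\ge c\,h\log^2N .
\]
Since $\sum_ja_j\le h$, there are at most $N^h$ signatures with a given value of $h$. Lemma~\ref{lm:dim} gives $d_\lambda^2\le N^{8h}$. The contribution of this case is at most
\[
\sum_{h\ge1}N^{9h}e^{-ch\log^2N}\le N^{-7}.
\]

\smallskip\noindent\textit{Case 2: $H<h\le N^{A'}$.}
Put $x=\log\tau(\lambda)\ge0$. We have
\[
\min(x,b)\le\frac b{b+\frac12\log N}\Big(x+\frac12\log N\Big),
\]
as one checks separately for $x\le b$ and $x\ge b$. Hence \eqref{eq:volB} and \eqref{eq:flambda} imply
\[
\log\|f_\lambda\|_{L^2}^2\le NL_*\Big(x+\frac12\log N\Big)+CN\log N .
\]
Proposition~\ref{prop:weights}(ii) with $\kappa=\gamma/8$ yields
\[
K\log\rho_\lambda\le-\Big(1+\frac\gamma4\Big)NL_*\Big(x+\frac12\log N\Big).
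\]
Since $L_*\log N\ge cN$, each term of \eqref{eq:second} in this case is at most $e^{-cN^2}$. There are at most $(N^{A'}+1)^N$ terms, so their sum is also at most $e^{-cN^2}$, with a smaller $c$.

\smallskip\noindent\textit{Case 3: $h>N^{A'}$.}
Proposition~\ref{prop:weights}(i) and $b\le A\log N+\log2$ give
\[
-\log\rho_\lambda\ge(A+1)N\log N\ge N\Big(b+\frac12\log N\Big).
\]
Thus $\rho_\lambda^K\le\exp(-(1+\gamma/2)N^2b)$. By \eqref{eq:volB} and the identity in \eqref{eq:flambda}, this case contributes at most $e^{-cN^2}$.

\smallskip
Altogether $\E\mu(E_K)\le N^{-6}$, and so
\begin{equation}\label{eq:start}
\PP\{\mu(E_K)>N^{-4}\}\le N^{-2}.
\end{equation}

\paragraph{Step 4: removal of the exceptional set.}
We use the squaring argument known from random subset sums \cite{ER} and linear covering codes \cite{Cohen}. For each $t\in T_{j+1}$ we have $E_{j+1}\subseteq E_j\cap tE_j$. Take $t=Q_{j+1}DQ_{j+1}^{-1}$, where $D$ is independent of everything else and has the eigenvalue distribution of a Haar matrix. Then $t$ is Haar distributed and independent of $E_j$. By Fubini's theorem,
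\[
\E\big[\mu(E_{j+1})\mid Q_1,\dots,Q_j\big]\le\mu(E_j)^2 .
\]
Let $u_j=N^{-4(3/2)^j}$. Markov's inequality gives
\[
\PP\{\mu(E_{K+j})\le u_j,\ \mu(E_{K+j+1})>u_{j+1}\}\le u_j^{1/2}.
\]
These probabilities sum to at most $2N^{-2}$. Together with \eqref{eq:start}, this shows that with probability at least $1-3N^{-2}\ge1-1/N$,
\[
\mu(E_{K+J})\le u_J\le\exp(-N^{2.4})<\mu(B_{\eps/N}).
\]
The last inequality follows from Lemma~\ref{lm:ball}(i) and $\eps\ge N^{-A}$. On this event, every ball of radius $\eps/N$ in $\U(N)$ meets $T_{K+J}\cdots T_1B$. Its centre is then within $\eps$ of $T_{K+J}\cdots T_1$. \qed

\section{Proofs of the lower bound and the consequences}\label{app:lower}

\subsection{Proof of Theorem \ref{thm:lower}}

Let $\zeta>0$ be small in terms of $\eps_0$ and $\gamma$. In particular, we require $(1+\zeta)\eps_0<2$ and $\zeta<\log(2/\eps_0)$. Set
\[
R=\lceil2\pi\zeta^{-3/2}\sqrt N/\eps\rceil .
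\]
Since $G\le N^2$, Lemma~\ref{lm:round} assigns to each $\theta$ a point $\theta'$ of the grid $(2\pi\mathbb Z/R)^G$ such that
\[
\|F(\theta)-F(\theta')\|_2\le\tfrac12\zeta^{3/2}\eps\sqrt N .
\]
At most $\zeta N$ singular values of this difference exceed $\zeta\eps/2$. It is therefore the sum of a matrix of rank at most $\zeta N$ and a matrix of norm at most $\zeta\eps/2$.

There are $R^G$ grid points modulo $2\pi$. Let $S_{\theta'}$ be the set of targets that are approximated, with the required error, by some $\theta$ assigned to $\theta'$. If $S_{\theta'}$ is nonempty, define $U_0$ as follows. Without auxiliary modes, take $U_0=F(\theta')$. With auxiliary modes and error $\eps/2$, take any $U_0\in S_{\theta'}$.

In both cases $U_0$ is unitary. For each $U\in S_{\theta'}$, the difference $U-U_0$ is the sum of a matrix of rank at most $2\zeta N$ and a matrix of norm at most $(1+\zeta)\eps$. The matrix $U_0^{-1}U-I$ is normal. Hence $U_0^{-1}U$ has at least $n=\lceil(1-2\zeta)N\rceil$ eigenvalues within distance $(1+\zeta)\eps$ of $1$. By Lemma~\ref{lm:ball}(ii), $S_{\theta'}$ lies in a set whose measure has logarithm at most
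\[
N\log(4e)+2\zeta N^2\log4-n(n-1)(b-\zeta)\le-(1-\gamma/4)N^2b .
\]
Here we used $b\ge\log(2/\eps_0)$, and took $\zeta$ small and then $N$ large. On the other hand, for large $N$,
\[
G\log R\le(1-\gamma)NL_*\Big(b+\frac12\log N+C_\zeta\Big)\le(1-3\gamma/4)N^2b .
\]
A union bound over the grid gives the bound $\exp(-\gamma N^2b/2)$. \qed

\subsection{Proof of Corollary \ref{cor:main}}

The claimed main term is $NL_*$, and the lower bound is Theorem~\ref{thm:lower}. For the upper bound, fix $\gamma>0$ and let $A=1/(2\gamma)$. If $\eps\ge N^{-A}$, Theorem~\ref{thm:upper} gives
\[
G(N,\eps)\le N\lceil(1+\gamma)L_*\rceil=(1+\gamma+o(1))NL_* .
\]
If $\eps<N^{-A}$, then $L_*\ge NA/(A+\frac12)=N/(1+\gamma)$, and \eqref{eq:reck} gives $G(N,\eps)\le(1+\gamma)NL_*$. Finally, let $\gamma\to0$. \qed

\subsection{Proof of Remark \ref{rem:precision}}\label{app:precision}

Round the phases randomly, as in the proof of Lemma~\ref{lm:round}, to a grid of step $\delta\le2\pi\eps/(\sqrt N\log N)$. Telescoping over the layers gives $\|\E F(\theta')-F(\theta)\|\le L\delta^2/8$. Revealing one layer at a time writes $F(\theta')-\E F(\theta')$ as a sum of $L$ martingale differences, each of norm at most $\delta$.

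By the matrix Azuma inequality \cite[Theorem 7.1]{Tropp}, applied to the Hermitian dilation, such a sum has norm at least $t$ with probability at most $2N\exp(-t^2/(8L\delta^2))$. Some rounding therefore changes $F$ by at most
\[
\delta\sqrt{8L\log(4N)}+L\delta^2/8=O(\eps/\sqrt{\log N}). \qquad\qed
\]

\section{Proof of Proposition \ref{prop:weights}}\label{app:weights}

We use the Weyl formulas and the branching rule for unitary groups; see \cite{GW}. We also need two standard identities. Let $\lambda$ have length $k$, let $v$ be a unit highest weight vector of $\Pi_\lambda$, and let $\Delta_j(u)$ be the $j$th leading principal minor of $u$. Realizing $v$ as a tensor product of vectors $e_1\wedge\dots\wedge e_j$ shows that
\begin{equation}\label{eq:minor}
\langle\Pi_\lambda(u)v,v\rangle=(\det u)^{\lambda_k}\prod_{j<k}\Delta_j(u)^{a_j}.
\end{equation}
By Schur's lemma, every operator $X$ on the representation space satisfies
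\begin{equation}\label{eq:trace}
\frac{\tr X}{d_\lambda}=\int\langle X\Pi_\lambda(g)v,\Pi_\lambda(g)v\rangle\,d\mu(g).
\end{equation}

\subsection{Proof of part (i)}

Assume that $h=h(\lambda)\ge1$, and put $m=(N-1)/2$. Let $u=g^*Dg$, where $g$ and $D$ are independent and Haar distributed on $\U(N)$ and $\mathcal D$. The number $\rho_\lambda$ is the mean of $\tr\Pi_\lambda(D)/d_\lambda$. By \eqref{eq:minor} and \eqref{eq:trace},
\[
\rho_\lambda\le\E\prod_{j<N}|\Delta_j(u)|^{a_j}.
\]
Let $X_j$ be the lower left $(N-j)\times j$ block of $u$. Since $u$ is unitary,
\[
|\Delta_j(u)|^2=\det(I-X_j^*X_j)\le\exp(-\|X_j\|_2^2).
\]
The upper right $j\times(N-j)$ block has the same Frobenius norm as $X_j$. Of these two blocks, use the one with fewer columns. This writes $\|X_j\|_2^2$ as a sum of $\min(j,N-j)$ variables. Each of them is the sum of the squared moduli of at least $N/2$ off-diagonal entries in one column of $u$.

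Consequently $\sum_ja_j\|X_j\|_2^2=Z_1+\dots+Z_h$, where each $Z_s$ satisfies Lemma~\ref{lm:smallball}. No independence is needed, because convexity gives
\[
\rho_\lambda\le\E\exp\Big(-\frac12\sum_{s=1}^hZ_s\Big)\le\frac1h\sum_{s=1}^h\E e^{-hZ_s/2}.
\]
By Lemma~\ref{lm:smallball}, $C_0Z_s$ stochastically dominates a variable with density $my^{m-1}$ on $[0,1]$. Put $t=h/(2C_0(m+1))=h/(C_0(N+1))$. Then
\[
\E e^{-hZ_s/2}\le\int_0^1my^{m-1}e^{-(m+1)ty}\,dy
\le\int_0^1\frac{my^{m-1}}{(1+ty)^{m+1}}\,dy=(1+t)^{-m}.
\]
The last equality holds because the integrand is the derivative of $(y/(1+ty))^m$. \qed

\subsection{Proof of part (ii)}

Write $\tau=\tau(\lambda)$ and $\eta=\kappa/6$. Suppose first that $\tau<N^{2\eta}$. Part (i) and $h(\lambda)\ge N^2/\log^2N$ give, for large $N$,
\[
-\log\rho_\lambda\ge(1-\eta)\frac N2\log N\ge\frac{1-\eta}{1+4\eta}\,N\log(\tau\sqrt N),
\]
which is sufficient. From now on, $\tau\ge N^{2\eta}$.

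A Gelfand--Tsetlin pattern is a sequence of integer rows $\lambda^{(N)}=\lambda,\lambda^{(N-1)},\dots,\lambda^{(1)}$, where $\lambda^{(k)}$ has length $k$ and
\[
\lambda^{(k)}_i\ge\lambda^{(k-1)}_i\ge\lambda^{(k)}_{i+1}.
\]
The patterns index a basis of weight vectors of $\Pi_\lambda$. The weight has coordinates $w_k=|\lambda^{(k)}|-|\lambda^{(k-1)}|$, with $|\lambda^{(0)}|=0$. For a uniformly random pattern, therefore,
\[
\rho_\lambda=\PP\{w_1=\dots=w_N=0\}.
\]
Given the rows $\lambda^{(N)},\dots,\lambda^{(k)}$, the lower rows form a uniformly random pattern with top row $\lambda^{(k)}$.

Consider the rows with $\eta N\le k\le N$. Call such a row \emph{good} if $\tau(\lambda^{(k)})\ge\tau N^{-\eta}$. All entries lie in $[\lambda_N,\lambda_1]$, and $\lambda_1-\lambda_N\le h(\lambda)\le N^{A'}$. By Lemma~\ref{lm:persist}, the probability that one of these rows is not good is at most
\[
N\,(N^{A'}+1)^N\,2^{N^2}\,N^{-\eta\cdot\eta N(\eta N-1)/2}\le e^{-N^2}
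\]
for large $N$.

If $\lambda^{(k)}=\nu$ is good, then $\tau(\nu)\ge N^\eta\ge2$, and Lemma~\ref{lm:dim} gives $h(\nu)\ge ck^2\tau(\nu)/\log N$. By Lemma~\ref{lm:onestep},
\[
\PP\{w_k=0\mid\lambda^{(N)},\dots,\lambda^{(k)}\}\le\frac{C\log N}{\sqrt k\,\tau(\nu)}\le\frac{N^{2\eta}}{\tau\sqrt N}<1 .
\]
We apply this bound row by row, starting from the top. At least $(1-\eta)N$ rows are involved, so
\[
\rho_\lambda\le e^{-N^2}+\Big(\frac{N^{2\eta}}{\tau\sqrt N}\Big)^{(1-\eta)N}.
\]
Since $\tau\le1+N^{A'}$, the first term is smaller than the second. Also $N^{2\eta}\le(\tau\sqrt N)^{4\eta}$. Therefore
\[
\rho_\lambda\le2(\tau\sqrt N)^{-(1-5\eta)N}\le(\tau\sqrt N)^{-(1-\kappa)N}. \qquad\qed
\]

\section{Proofs of the lemmas}\label{app:lemmas}

\subsection{Lemmas for Theorems \ref{thm:upper} and \ref{thm:lower}}

For a fixed arc, the exponential order in the first lemma goes back to Widom \cite{Widom}. We give a short proof that is uniform in the radius.

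\begin{lemma}\label{lm:ball}
Let $0<r<2$.
\begin{itemize}
\item[(i)] $\mu(B_r)\ge(2N)^{-N}(r/2)^{N^2}$.
\item[(ii)] For $1\le n\le N$, the set of unitary matrices with at least $n$ eigenvalues in $\{|z-1|\le r\}$ has measure at most
\[
(4e)^N\,4^{N(N-n)}\,(r/2)^{n(n-1)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The eigenvalues $z_j=e^{\ii\varphi_j}$, $|\varphi_j|\le\pi$, have density $\frac1{N!}\prod_{i<j}|z_i-z_j|^2$ with respect to $\prod_jd\varphi_j/(2\pi)$. Put $s=r/2$. The condition $|z-1|\le r$ reads $|\sin(\varphi/2)|\le s$.

(i) Substitute $\sin(\varphi_j/2)=s\sin\alpha_j$, with $|\alpha_j|\le\pi/2$. Then $d\varphi_j/(2\pi)\ge s\cos\alpha_j\,d\alpha_j/\pi$. For independent uniform $\alpha_j$, Jensen's inequality gives
\[
\log(N!\,\mu(B_r))\ge N(N-1)\,\E\log|z_1-z_2|+N\,\E\log(s\cos\alpha_1).
\]
The second expectation equals $\log(s/2)$. For the first, use the identity
\[
|z_1-z_2|\,|z_1-\bar z_2|=s^2\,|2\sin(\alpha_1-\alpha_2)|\,|2\sin(\alpha_1+\alpha_2)| .
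\]
The variables $z_2$ and $\bar z_2$ have the same law, and $\log|2\sin\alpha|$ has mean zero over a period. Thus $\E\log|z_1-z_2|=\log s$, and (i) follows from $N!\le N^N$.

(ii) Let $\mathsf T_k$ be the Chebyshev polynomial of degree $k\ge1$. The function $e^{\ii k\varphi/2}\,\mathsf T_k(\sin(\varphi/2)/s)$ is a polynomial of degree $k$ in $z=e^{\ii\varphi}$, and its leading coefficient has modulus $s^{-k}/2$. Hence, for each $k\ge0$, some monic polynomial of degree $k$ is bounded by $2s^k$ on the arc. Write the Vandermonde determinant of $n$ points of the arc in terms of these polynomials. By Hadamard's inequality, its squared modulus is at most $n^n4^ns^{n(n-1)}$. There are at most $N(N-n)$ other pairs of eigenvalues, each contributing a factor of at most $4$. Since $n^n\le e^NN!$, the density is bounded by the stated quantity on the set in question.
\end{proof}

The next lemma is a version of Maurey's random rounding argument.

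\begin{lemma}\label{lm:round}
Let $F$ have $G$ phase shifters, with auxiliary modes allowed, and let $R\ge1$ be an integer. For every $\theta$ there is $\theta'\in(2\pi\mathbb Z/R)^G$ with
\[
\|F(\theta)-F(\theta')\|_2\le\pi\sqrt G/R .
\]
\end{lemma}

\begin{proof}
Taking a block does not increase the Frobenius norm, so we may assume that $F$ is unitary. Put $\delta=2\pi/R$. Choose each $\theta_j'$ independently from the two multiples of $\delta$ adjacent to $\theta_j$, in such a way that $\E\theta'_j=\theta_j$. Then
\[
|\E e^{\ii\theta_j'}-e^{\ii\theta_j}|\le\tfrac12\Var(\theta'_j)\le\delta^2/8 .
\]
By independence, $\E F(\theta')$ is the product \eqref{eq:model} with $\E P(\theta_j')$ in place of $P(\theta_j)$. Telescoping writes $F(\theta)-\E F(\theta')$ as a sum of $G$ matrices, each of rank at most one and norm at most $\delta^2/8$. Therefore
\[
\E\|F(\theta)-F(\theta')\|_2^2=2\operatorname{Re}\tr\big[F(\theta)^*(F(\theta)-\E F(\theta'))\big]\le G\delta^2/4 .\qedhere
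\]
\end{proof}

\begin{lemma}\label{lm:dim}
Every signature $\nu$ of length $k\ge2$ satisfies
\[
\log d_\nu\le2h(\nu)(1+\log k),\qquad\tau(\nu)\le1+\frac{4h(\nu)(1+\log k)}{k(k-1)} .
\]
\end{lemma}

\begin{proof}
If $t$ is a median of $\nu$, then
\[
\sum_{i<j}\frac{\nu_i-\nu_j}{j-i}\le\sum_i|\nu_i-t|\sum_{j\ne i}\frac1{|j-i|}\le2h(\nu)(1+\log k).
\]
The first claim follows from $\log(1+x)\le x$, and the second from the inequality between arithmetic and geometric means.
\end{proof}

\subsection{Lemmas for Proposition \ref{prop:weights}}

\begin{lemma}\label{lm:smallball}
Let $N\ge2$ and $m=(N-1)/2$. Let $u=g^*Dg$, where $g$ and $D$ are independent and Haar distributed on $\U(N)$ and $\mathcal D$. Let $Z$ be the sum of the squared moduli of $r\ge N/2$ prescribed off-diagonal entries in one column of $u$. For an absolute constant $C_0$,
\[
\PP\{Z\le z\}\le(C_0z)^m\qquad\text{for all }z>0 .
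\]
\end{lemma}

\begin{proof}
By symmetry we may take the first column. Given $D$ and the first column of $g$, the vector $(u_{21},\dots,u_{N1})$ is uniform on the sphere in $\mathbb C^{N-1}$ of squared radius $Y=1-|u_{11}|^2$. Hence $Z$ is distributed as $\beta Y$, where $\beta$ is independent of $Y$ and has the $\mathrm{Beta}(r,N-1-r)$ law ($\beta=1$ if $r=N-1$). Since $r-m\ge1/2$,
\begin{equation}\label{eq:beta}
\E\beta^{-m}=\prod_{i=r}^{N-2}\frac i{i-m}\le\frac{(2N)^{N-1-r}}{(N-1-r)!}\le e^{2N}.
\end{equation}

Write $D=\diag(e^{\ii t_1},\dots,e^{\ii t_N})$ and $p_i=|g_{i1}|^2$. The vector $p$ is uniform on the simplex, and
\[
Y=\sum_kp_k\sum_{i\ne k}p_i\big(1-\cos(t_i-t_k)\big).
\]
If $Y\le y$, the inner sum is at most $y$ for some $k$. Fix $k$, and represent $t_i-t_k$ modulo $2\pi$ as $\pi x_i$. The variables $x_i$, $i\ne k$, are independent and uniform on $[-1,1]$, and $1-\cos(\pi x_i)\ge2x_i^2$. The formula for the volume of an ellipsoid in dimension $2m$ gives
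\[
\PP\Big\{\sum_{i\ne k}p_ix_i^2\le\frac y2\ \Big|\ p\Big\}\le\frac{(\pi y/8)^m}{\Gamma(m+1)}\prod_{i\ne k}p_i^{-1/2}.
\]
By the Dirichlet integral, the last product has mean $\pi^m\Gamma(2m+1)/\Gamma(m+1)$. Using $\Gamma(2m+1)\le4^m\Gamma(m+1)^2$ and summing over $k$, we obtain $\PP\{Y\le y\}\le N(\pi^2y/2)^m$. With \eqref{eq:beta} this yields
\[
\PP\{Z\le z\}\le Ne^{2N}(\pi^2z/2)^m\le(C_0z)^m.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:persist}
Take a uniformly random Gelfand--Tsetlin pattern with top row $\lambda$ of length $N$. For every signature $\nu$ of length $k$, $2\le k\le N$,
\[
\PP\{\lambda^{(k)}=\nu\}\le2^{N^2}\Big(\frac{\tau(\nu)}{\tau(\lambda)}\Big)^{\binom k2}.
\]
\end{lemma}

\begin{proof}
Let $M(\nu)$ be the number of partial patterns $(\lambda^{(N)},\dots,\lambda^{(k)})$ that start at $\lambda$ and end at $\nu$. The probability in question is $M(\nu)d_\nu/d_\lambda$.

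For a $k$-element set $S$ of indices, let $\lambda_S$ be the corresponding subsequence of $\lambda$. Passing to a subsequence does not increase differences of indices, so
\[
\log d_{\lambda_S}\ge\sum_{i<j,\ i,j\in S}\log\Big(1+\frac{\lambda_i-\lambda_j}{j-i}\Big).
\]
The right side has mean $\binom k2\log\tau(\lambda)$ for a uniformly random $S$. Choose a subsequence $\nu^0$ with $d_{\nu^0}\ge\tau(\lambda)^{\binom k2}$. Deleting entries one at a time gives a partial pattern $X^0$ from $\lambda$ to $\nu^0$.

Map each partial pattern $X$ ending at $\nu$ to $\lfloor(X+X^0)/2\rfloor$, with the integer part taken entrywise. This preserves the top row and all the weak inequalities that define a pattern. The image ends at $\nu'=\lfloor(\nu+\nu^0)/2\rfloor$, and each image has at most $2^{\binom N2}$ preimages. Hence
\[
M(\nu)\le2^{\binom N2}M(\nu')\le2^{\binom N2}d_\lambda/d_{\nu'} .
\]
For $i<j$ we have $\nu'_i-\nu'_j\ge(\nu^0_i-\nu^0_j-1)/2$, and therefore
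\[
\nu'_i-\nu'_j+j-i\ge\tfrac12(\nu^0_i-\nu^0_j+j-i).
\]
Thus $d_{\nu'}\ge2^{-\binom k2}d_{\nu^0}$. Combining these inequalities proves the lemma.
\end{proof}

The last proof uses a sign-change argument of the kind familiar for B-splines \cite{CS}. It also uses a standard property of log-concave sequences, sharp forms of which are in \cite{BMM}.

\begin{lemma}\label{lm:onestep}
Take a uniformly random Gelfand--Tsetlin pattern whose top row $\nu$ has length $k\ge2$ and satisfies $h(\nu)>0$. Then, for an absolute constant $C$,
\[
\max_s\PP\{w_k=s\}\le Ck^{3/2}/h(\nu).
\]
\end{lemma}

\begin{proof}
Let $p_s=\PP\{w_k=s\}$. By interlacing, the support of $(p_s)$ is the integer interval $[\nu_k,\nu_1]$.

\smallskip\noindent\textit{Log-concavity.}
The Laurent polynomial $q(z)=\sum_sp_sz^s$ is the normalized character of $\Pi_\nu$ at $\diag(1,\dots,1,z)$. Put $\ell_i=\nu_i+k-i$. Expanding the determinant in Weyl's character formula along the row containing $z$ gives
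\[
(z-1)^{k-1}q(z)=\sum_{i=1}^k(-1)^{i-1}c_iz^{\ell_i}.
\]
Here $c_i>0$, since $c_id_\nu$ is the dimension of an irreducible representation of $\U(k-1)$.

Let $t>0$. In order of decreasing degree, the nonzero coefficients of $(z-t)(z-1)^{k-1}q(z)$ have signs $+,-,-,+,+,-,\dots$, where two adjacent terms of equal sign may merge. So there are exactly $k$ sign changes. By the lemma underlying Descartes' rule of signs, multiplication by $z-1$ increases the number of sign changes by at least one. Hence the coefficients $p_{s-1}-tp_s$ of $(z-t)q(z)$ change sign at most once.

The lowest of these coefficients is negative and the highest is positive. As this holds for every $t>0$, the ratio $p_{s-1}/p_s$ is nondecreasing on the support. Thus $(p_s)$ is log-concave.

\smallskip\noindent\textit{An upper bound on the variance.}
Let $p_*=p_{s_0}$ be the largest mass, and let $r=\lceil2/p_*\rceil$. Unimodality gives $p_{s_0\pm r}\le1/r\le p_*/2$. Log-concavity then gives $p_{s_0\pm jr}\le2^{-j}p_*$ for all $j\ge0$. Consequently
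\begin{equation}\label{eq:varup}
\Var(w_k)\le\sum_s(s-s_0)^2p_s\le Cp_*r^3\le C/p_*^2 .
\end{equation}

\smallskip\noindent\textit{A lower bound on the variance.}
Define the Hermitian operator $X$ by $\Pi_\nu(\diag(1,\dots,1,e^{\ii t}))=e^{\ii tX}$ for all real $t$. Then $w_k$ is distributed as a uniformly chosen eigenvalue of $X$. Differentiating \eqref{eq:minor} shows that
\[
\langle X\Pi_\nu(g)v,\Pi_\nu(g)v\rangle=\sum_i\nu_i|g_{ki}|^2 .
\]
Apply \eqref{eq:trace} to $(X-\E w_k)^2$ and use the Cauchy--Schwarz inequality. For Haar-distributed $g$, the vector $(|g_{ki}|^2)_i$ is uniform on the simplex. With $\bar\nu=|\nu|/k$, we get
\[
\Var(w_k)\ge\Var\Big(\sum_i\nu_i|g_{ki}|^2\Big)=\frac{\sum_i(\nu_i-\bar\nu)^2}{k(k+1)}\ge\frac{h(\nu)^2}{k^2(k+1)} .
\]
Comparison with \eqref{eq:varup} completes the proof.
\end{proof}

\end{document}
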